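# The Bose Metal: finite zero temperature resistance in a folded Josephson network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Cooper pairs in two dimensions can form a phase with finite, nonzero resistance at $T=0$ without a bath. The model is a square Josephson array in which multichannel superconducting nanowires follow a plane-filling curve. For weak junctions and weak phase slips, its Kubo conductivity stays between two positive constants at all low frequencies, uniformly in temperature. The junction energies and phase slip amplitudes may be disordered, and so may the capacitances and inductances. The upper bound holds in any magnetic field. The lower bound holds for integer flux per plaquette, and in any field when the junctions are absent. We also solve a hard-core version exactly. Its sheet resistance is $h/4e^2$ throughout the metallic phase and its Hall conductivity vanishes. Across the field tuned transition to the insulator the resistance obeys $R=(h/4e^2)(1+e^{\delta/T})$.

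## I. INTRODUCTION

Das and Doniach argued that interacting Cooper pairs in two dimensions may form a metal at $T=0$, the Bose metal (BM) [1]. They later identified it [2] with the state found between the superconductor (SC) and the insulator (INS) in field tuned MoGe films [3]. Their case rests on a dephasing argument for vortices and on phenomenological scaling forms. It leaves open whether any Hamiltonian of pairs really has such a phase.

Later work has taken two routes. The first couples the pairs to an ohmic bath, so that a finite conductivity is among the assumptions. This includes the theory of grains in a normal metal [4,5] and the recent renormalization group theory of a disordered dissipative XY model [6].

The second route uses no bath. A finite conductivity is then expected at the SC-INS critical point [7], but this is not a phase. The exciton Bose liquid [8], sliding Luttinger liquids [9], Bose-Luttinger liquids [10] and the perfect metal [11] are candidate phases. In a given direction they either conduct without resistance at $T=0$ or do not conduct, and their stability rests on perturbative arguments. Solvable spin liquids with Dirac fermions [12] have a finite optical conductivity, but we know of no proof that it survives generic perturbations.

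In this paper we construct a local boson Hamiltonian without a bath and prove that it has a resistive phase. To our knowledge this is the first such proof. The mechanism is geometric. A plasmon travels ballistically along a wire. If the wire fills the plane, the plasmon covers a planar distance $\sqrt t$ in time $t$, so charge diffuses although nothing is backscattered.

Several ingredients come from earlier work. That lossless circuits can absorb power is known for Dykhne's critical composite [13] and for fractal ladders [14]. Plamadeala, Mulligan and Nayak [11] introduced the use of a lattice without short vectors to make both pair tunneling and phase slips irrelevant. Our multiscale argument adapts the neutral clusters of Fröhlich and Spencer [15] and the "islands" of Gács and of Durand, Romashchenko and Shen [16].

Section II defines the model and shows where the dissipation comes from. Section III solves the field tuned BM-INS transition for hard-core pairs. Section IV contains the main theorem, on the stability of the metal. Section V discusses the phase diagram and what remains unproved. The multiscale estimate is proved in the appendix.

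## II. THE FOLDED ARRAY AND THE ORIGIN OF DISSIPATION

*The curve*: The dragon curve of order $n$ has $L=2^n$ unit steps $\xi_s\in\{\pm1,\pm i\}$. Order zero is the single step $1$, and each order produces the next by

$$(\xi_1,\dots,\xi_L)\ \to\ (\xi_1,\dots,\xi_L,\ i\xi_L,\dots,i\xi_1).\tag{1}$$

The curve never uses an edge of the square grid twice, and four rotated copies of the infinite curve use every edge exactly once [17].

We place a *cell* at the midpoint of each step and rescale by $\sqrt2$, so that $r_{s+1}-r_s=(\xi_s+\xi_{s+1})/\sqrt2$. The cells then occupy distinct sites of a square lattice of unit spacing, and consecutive cells are nearest neighbours. Let $x_s$ be the coordinate of $r_s$ along any fixed direction, and let $\nabla x_s=x_{s+1}-x_s$.

**Lemma 1.**

(a) As $L\to\infty$, the average $L^{-1}\sum_s\nabla x_s\nabla x_{s+m}$ tends to $1/2$ for $m=0$, to $1/4$ for $m=\pm1$, and to zero otherwise. Thus $\nabla x$ has power spectrum $\cos^2(k/2)$.

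(b) $|r_s-r_{s'}|\le10|s-s'|^{1/2}$.

(c) There is an absolute constant $M$ such that, for $\rho\ge1$, the cells in any disc of radius $2\rho$ lie in at most $M$ intervals of $s$, each of length at most $\rho^2$.

Part (a) is the flat spectrum of Rudin-Shapiro type sequences, whose relation to paper folding is classical [18].

*Proof.* For $m\ge1$ put $c(m)=\sum_s\bar\xi_s\xi_{s+m}$ and $c'(m)=\sum_s\xi_s\xi_{s+m}$. Under (1),

$$c(m)\to c(m)+\overline{c(m)}+i\sum_{a+b=m+1}\bar\xi_{L+1-a}\,\xi_{L+1-b}.$$

The last sum is real, by the symmetry $a\leftrightarrow b$. Hence $\mathrm{Re}\,c(m)=0$ at every order. In $c'(m)$ the two halves cancel because $i^2=-1$, so $|c'(m)|\le m$, and likewise $\sum_s\xi_s^2=0$.

For a unit complex number $u$,

$$\mathrm{Re}(\bar u\xi)\,\mathrm{Re}(\bar u\xi')=\tfrac12\mathrm{Re}(\bar\xi\xi')+\tfrac12\mathrm{Re}(\bar u^2\xi\xi').$$

The projected steps therefore have autocorrelation $\frac12\delta_{m0}$ in the limit, which gives (a).

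Since $\mathrm{Re}\,c(m)=0$, the curve of order $j$ has end-to-end distance $2^{j/2}$. Each aligned block of $2^j$ steps is a congruent copy of it. An interval of $\ell$ steps splits into such blocks, at most two of each size, so its displacement is at most $7\sqrt\ell$. This gives (b).

For (c), cut the curve into intervals of $\lfloor\rho^2\rfloor$ cells. By (b), those that meet the disc lie in a disc of radius $12\rho$, which has $O(\rho^2)$ lattice sites. The cells are distinct, so the number of such intervals is bounded. ∎

*The model*: Each cell carries a stack of $N$ islands $i=(s,\alpha)$, with phases $\phi_i$ and pair numbers $n_i=-i\partial/\partial\phi_i$. Consecutive cells are joined by $N$ nanowires, one in each channel $\alpha$, which admit coherent phase slips [19]. Any two islands in the same cell or in neighbouring cells of the square lattice may also be joined by a Josephson junction. With $\hbar=2e=1$,

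$$\mathcal H=\tfrac12\,n\cdot Un+\tfrac12\,\nabla\phi\cdot K\nabla\phi-\sum_{s<L,\,\alpha}y_{s\alpha}\cos q_{s\alpha}-\sum_{\langle ij\rangle}J_{ij}\cos(\phi_i-\phi_j-A_{ij}).\tag{2}$$

Here $q_{s\alpha}=2\pi\sum_{s'\le s}n_{s'\alpha}$, and $y_{s\alpha},J_{ij}\ge0$. The phases are real, and wave functions are periodic under a common $2\pi$ shift of all the phases in one channel. The operator $e^{iq_{s\alpha}}$ changes the phase drop across one nanowire by $2\pi$. It commutes with the other drops and with every $n_i$ and $e^{i\phi_i}$, so it is local. As in Ref. [2], there is no gate voltage.

The nanowires form no loops, so we have gauged the vector potential away from them. We call the array *unfrustrated* if every junction has $A_{ij}\equiv0$ modulo $2\pi$. This holds for any integer number of flux quanta per plaquette, including zero. It holds in any field if there are no junctions.

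Fix a positive $N\times N$ matrix $Q$, acting in each cell. The charging matrix $U$ and the inverse inductance matrix $K$ may be any real symmetric matrices with

$$\kappa^{-1}Q\le U\le\kappa Q,\qquad\kappa^{-1}Q^{-1}\le K\le\kappa Q^{-1},\qquad1\le\kappa\le2 .\tag{3}$$

They may be disordered, and may couple cells that are close in the plane but far apart along the wire.

*The conductivity*: A uniform electric field couples to the dipole moment $X=\sum_{s,\alpha}x_sn_{s\alpha}$. Each cell has unit area, so the Kubo conductivity at a Matsubara frequency $\omega>0$ is

$$\sigma(i\omega)=\frac{\omega\,\chi(i\omega)}{L},\qquad\chi(i\omega)=\int_0^{1/T}d\tau\,e^{i\omega\tau}\langle X(\tau)X(0)\rangle .\tag{4}$$

It is an average of the dissipative conductivity over a window of width $\omega$:

$$\sigma(i\omega)=\frac2\pi\int_0^\infty dE\,\frac{\omega}{\omega^2+E^2}\,\mathrm{Re}\,\sigma(E).$$

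We take $L\to\infty$ before $\omega\to0$. A superconductor, or any state with a Drude weight, has $\sigma(i\omega)\gtrsim1/\omega$. An insulator has $\sigma(i\omega)\to0$. We call the state a metal if $\sigma(i\omega)$ stays between two positive constants at $T=0$. In our units $4e^2/h=1/2\pi$.

*Dissipation without a bath*: At $y=J=0$ and $\kappa=1$, Eq. (2) is a harmonic chain. Let $\Delta$ be the Laplacian in $s$ with free ends, and let $\mathbf 1=(1,\dots,1)\in\mathbb R^N$. The polarizability is

$$\chi_0=g\sum_sx_s(x_s-\bar x_s),\qquad\bar x=\omega^2(\omega^2-\Delta)^{-1}x,\qquad g=\mathbf 1\cdot Q^{-1}\mathbf 1 .\tag{5}$$

Summation by parts gives $\chi_0=g\,\nabla x\cdot(\omega^2-\Delta_D)^{-1}\nabla x$, where $\Delta_D$ is the Laplacian on links with Dirichlet ends. This kernel decays exponentially, so Lemma 1(a) gives

$$\sigma_0(i\omega)=g\omega\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{\cos^2(k/2)}{\omega^2+4\sin^2(k/2)}=\frac g4\left(\sqrt{\omega^2+4}-\omega\right).\tag{6}$$

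Hence $\mathrm{Re}\,\sigma_0(E)=\frac g4\sqrt{4-E^2}$ for $E<2$. The conductivity is isotropic and has no Drude peak, and its dc value is $g/2$. A straight wire would put all this weight at $E=0$. The folding couples a uniform field to plasmons of every wavelength.

We shall need three bounds, valid for $\omega\le1$ and $L\ge4/\omega$:

$$|\bar x_s-x_s|\le C\omega^{-1/2},\qquad|\nabla\bar x_s|\le C\omega^{1/2},\qquad|\Delta\bar x_s|\le C\omega^{3/2}.\tag{7}$$

Indeed, $\bar x_s$ is the mean of $x$ at the endpoint of a reflected random walk from $s$, whose mean square displacement is at most $2/\omega^2$. Lemma 1(b) then gives the first bound. The third follows from $\Delta\bar x=\omega^2(\bar x-x)$. For the second, note that over $\lceil1/\omega\rceil$ cells $\bar x$ changes by $O(\omega^{-1/2})$ and $\nabla\bar x$ by $O(\omega^{1/2})$.

## III. SCALING AT THE FIELD TUNED TRANSITION

Before treating Eq. (2), we solve a simpler model on the same curve. Take one channel of hard-core pairs,

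$$\mathcal H=-t(H)\sum_s\left(b^\dagger_{s+1}b_s+\mathrm{h.c.}\right)-\mu\sum_sb^\dagger_sb_s .\tag{8}$$

Let each link be a symmetric SQUID, so that a perpendicular field $H$ gives $t(H)=t_0|\cos(\pi H/H_0)|$. The remaining vector potential is a pure gauge. We take $-2t_0<\mu<0$.

The Jordan-Wigner transformation leaves $X$ unchanged. It gives free fermions with energy $\epsilon_k=-2t\cos k$, velocity $v_k=2t\sin k$ and Fermi function $n_F$. The polarizability is a quadratic form in $\nabla x$, and at $T>0$ its kernel decays exponentially. The squared current vertex $4t^2\sin^2\frac{k+k'}2$ is therefore multiplied by the spectrum $\cos^2\frac{k-k'}2$ of Lemma 1(a):

$$\sigma(i\omega)=\int\frac{dk\,dk'}{(2\pi)^2}\,\frac{(v_k+v_{k'})^2}4\,\frac{n_F(\epsilon_k)-n_F(\epsilon_{k'})}{\epsilon_{k'}-\epsilon_k}\,\frac{\omega}{\omega^2+(\epsilon_k-\epsilon_{k'})^2}.$$

As $\omega\to0$ the last factor becomes $\pi\delta(\epsilon_k-\epsilon_{k'})$. The solution $k'=-k$ has no weight, and the band edges contribute only $O(\omega^{1/2})$. Restoring units,

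$$\sigma_{dc}=\frac{4e^2}h\left[n_F(-2t)-n_F(2t)\right].\tag{9}$$

The Hamiltonian is real in our gauge, so the conductivity tensor is symmetric. Eq. (9) holds in every direction, and hence $\sigma_{xy}=0$ in any field.

Put $\delta=|\mu|-2t(H)$, which vanishes linearly at a critical field $H_c$. Up to a relative correction $O(e^{-2t/T})$,

$$R_\Box=\frac h{4e^2}\left(1+e^{\delta/T}\right).\tag{10}$$

Thus:

(i) below $H_c$ the resistance saturates at $h/4e^2$ as $T\to0$;

(ii) just above $H_c$ it is activated;

(iii) the isotherms cross at $H_c$, where $R_\Box=h/2e^2$.

Eq. (5) of Ref. [2] proposes

$$R\,(T^{1/\nu z}/\delta)^{\nu(z+2)}=f(\delta/T^{1/\nu z})$$

for this transition. The prefactor is a power of the argument of $f$. The proposal therefore says that $R$ is a function of the single variable $\delta/T^{1/\nu z}$, which is required to saturate on the metallic side. Eq. (10) derives such a function from a Hamiltonian, with $\nu z=1$.

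Model (8) is fragile, since a random potential localizes it. We now show that the metal of Eq. (2) is stable.

## IV. STABILITY OF THE METALLIC PHASE

Junctions short-circuit the folds of the wire and favour superconductivity. Phase slips cut the wire and favour an insulator. To control both we require

$$p\cdot Qp\ge\mu_0\quad\text{and}\quad p\cdot Q^{-1}p\ge\mu_0\qquad\text{for all }p\in\mathbb Z^N\setminus\{0\}.\tag{11}$$

Such matrices exist for every $\mu_0$. By the Conway-Thompson theorem [20], for large $N$ there is a positive integer matrix $Q$ of determinant one that satisfies the first inequality. The second follows because $Q^{-1}p$ is again an integer vector.

**Theorem.** There is an absolute constant $\mu_0$ with the following property. Let $Q$ satisfy (11). Then there are $\zeta_0>0$ and $C$, depending only on $Q$, such that the bounds below hold for all $U,K$ obeying (3), all $T\ge0$ and all $0<\omega\le1$. For $T>0$, $\omega$ is a Matsubara frequency.

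(a) Suppose every $J_{ij}\le J\le\zeta_0$. Then, for arbitrary phase slip amplitudes and arbitrary fluxes,

$$\limsup_{L\to\infty}\sigma(i\omega)\le\kappa\,\sigma_0(i\omega)+CJ .$$

(b) Suppose every $y_{s\alpha}\le y\le\zeta_0$ and the array is unfrustrated. Then, for arbitrary junction energies,

$$\liminf_{L\to\infty}\sigma(i\omega)\ge\kappa^{-1}\sigma_0(i\omega)-Cy .$$

By (6), $\sigma_0\ge0.3g$ for $\omega\le1$. So the unfrustrated array is a metal whenever $J$ and $y$ are small. Its sheet resistance approaches $(h/4e^2)/(\pi g)$ as $J,y\to0$ and $\kappa\to1$.

We prove (a) in the world line picture of the phases and (b) in that of the charges. Both reduce to one estimate, which we state first.

*A Gaussian field with periodic defects*: Discretize imaginary time with a step $h\le1$, and write $z=(s,\tau)$. We use two distances:

$$|z-z'|=\max\left(|s-s'|,|\tau-\tau'|\right),\qquad D(z,z')=\max\left(|r_s-r_{s'}|,|\tau-\tau'|^{1/2}\right).$$

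By Lemma 1(b), $D\le10|z-z'|^{1/2}$.

Let $\theta(z)\in\mathbb R^N$ be a field with arbitrary fixed values at the two ends of the wire. Its gradient $\partial\theta$ consists of the differences $\theta(s+1,\tau)-\theta(s,\tau)$ and $[\theta(s,\tau+h)-\theta(s,\tau)]/h$. The bracket $\langle\cdot,\cdot\rangle$ denotes $h$ times the sum over edges of the grid. Given a positive $N\times N$ matrix $G$ and any $\mathbb R^N$-valued function $\beta$ on the edges, define

$$\mathcal Z(a)=\int d\theta\;e^{-\frac12\langle\partial\theta+\beta,\,G(\partial\theta+\beta)\rangle}\prod_e\Big[1+h\zeta_e\,w\big(\psi_e(\theta)+\gamma_e+a\delta_e\big)\Big].\tag{12}$$

The ingredients are as follows:

- $w=2+\cos$, and $\psi_e(\theta)=p_e\cdot\theta(z_e)+p'_e\cdot\theta(z'_e)$.
- The *feet* $z_e,z'_e$ of a factor $e$ have equal times and planar distance at most one. There are $O(N^2)$ factors per grid point.
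- Each of $p_e,p'_e$ is zero or plus or minus a coordinate vector.
- The phases $\gamma_e$ are arbitrary, and $0\le\zeta_e\le\zeta$.

We call the twists $\delta_e$ *slow* if on every $D$-ball of radius $2\omega^{-1/2}$ there is a function $u$ with

$$|u|\le C_0\omega^{-1/2},\qquad|u(z)-u(z')|\le C_0\omega^{1/2}|z-z'|,\tag{13}$$

such that $\delta_e=\psi_e(u)$ for all factors with both feet in the ball.

**Lemma 2.** There is an absolute constant $\mu_1$ with the following property. Suppose $p\cdot G^{-1}p\ge\mu_1$ for all nonzero $p\in\mathbb Z^N$. Then there are $\zeta_0>0$ and $C$, depending only on $G$ and $C_0$, such that for $\zeta\le\zeta_0$, slow twists and all real $a$,

$$\frac{d^2}{da^2}\ln\mathcal Z(a)\ \ge\ -\Gamma,\qquad\Gamma=\frac{C\zeta\omega L+C_\omega}T .$$

The constant $C_\omega$ is independent of $L$, $T$, $h$, $\beta$ and the $\gamma_e$. All constants can be chosen uniformly for matrices $\kappa G$ with $1\le\kappa\le2$ that meet the hypothesis.

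The proof is in the appendix. We take $\mu_0=2\mu_1$.

*Common steps*: Let $Z(a)$ be the partition function with the source $-a\,\omega\cos(\omega\tau)X$ added to $\mathcal H$. Then

$$(\ln Z)''(0)=\frac{\omega^2}{2T}\,\chi(i\omega).\tag{14}$$

Write $E_0=\omega^2\chi_0/2T$ for the harmonic value of this quantity.

We apply the Trotter formula at fixed $L$ and $T$. A term $-\zeta\cos(\cdot)$ of $\mathcal H$ is represented by the factor $1+h\zeta w(\cdot)$, which changes $Z$ only by a constant as $h\to0$. In discrete time $\omega$ is replaced by $(2/h)\sin(\omega h/2)$ in $\bar x$ and in the amplitude of the source. We do not display this change.

Two elementary facts will be used.

(I) If $G_0\le G$, then $e^{-\frac12\langle\eta,G_0\eta\rangle}$ is proportional to the average of $e^{-\frac12\langle\eta+\beta',G(\eta+\beta')\rangle}$ over a Gaussian $\beta'$ of covariance $G_0^{-1}-G^{-1}$. Disorder in $U$ and $K$ can thus be absorbed into $\beta$.

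(II) Convexity of $\ln Z(a)+ca^2$ is preserved by positive mixtures of functions $Z$ and by pointwise limits. We may therefore fix $\beta$ and the end values of the field, apply Lemma 2, average, and let $h\to0$.

*Proof of (a)*: Use the $\phi$ basis and an imaginary source $ia$. The source translates $\phi$ at each time step. The phase slip factors are positive combinations of translations by multiples of $2\pi$, which we include in $\beta$. The junction factors are positive for any flux. The Gaussian weight has matrix $U^{-1}$ on time edges and $K$ on space edges, and both are at most $G=\kappa Q^{-1}$.

By (I), $Z(ia)$ is a positive mixture of integrals of the junction factors against a Gaussian weight with matrix $G$. The argument of the Gaussian is $\partial\phi+\beta-a\alpha$, where $\alpha$ equals $\omega\cos(\omega\tau)\,x_s\mathbf 1$ on time edges and vanishes on space edges.

Shift $\phi\to\phi+au_1$, with $u_1=\sin(\omega\tau)\,\bar x_s\mathbf 1$. Since $\Delta\bar x=\omega^2(\bar x-x)$, the remainder $\partial u_1-\alpha$ is orthogonal to every gradient. Its squared $G$-norm is

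$$\frac{\kappa g}{2T}\sum_s\left[\omega^2(\bar x_s-x_s)^2+(\nabla\bar x_s)^2\right]=\kappa E_0 .$$

Now fix $\beta$ and the end values of $\phi$. The integral equals

$$e^{ac-\kappa E_0a^2/2}\,\mathcal Z(a),$$

where $c$ does not depend on $a$, and the twists are $\delta_e=\psi_e(u_1)$.

These twists are slow. A junction depends only on a phase difference, so near a cell $s_0$ we may replace $u_1$ by $u=\sin(\omega\tau)(\bar x_s-\bar x_{s_0})\mathbf 1$. This function obeys (13) by (7).

Lemma 2 applies because $G^{-1}=Q/\kappa$. With (II) it gives

$$\frac{d^2}{da^2}\ln Z(ia)\Big|_{a=0}\ge-\kappa E_0-\Gamma .$$

By (14), $\omega^2\chi/2T\le\kappa E_0+\Gamma$. Multiplying by $2T/\omega L$ and letting $L\to\infty$ proves (a) for $T>0$.

*Proof of (b)*: Use the $q$ basis and a real source. The coordinates are $q_1,\dots,q_{L-1}\in\mathbb R^N$, with end values $q_0=0$ and $q_L\in2\pi\mathbb Z^N$. We assign $q_s$ to the position $r_s$, with $r_0=r_1$.

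The roles of the two perturbations are now exchanged. In an unfrustrated array the junction factors are positive combinations of translations of $q$ by multiples of $2\pi$, which we include in $\beta$. The phase slip factors are the periodic factors of (12), with $p'_e=0$. The Gaussian weight has matrix $K^{-1}/4\pi^2$ on time edges and $U/4\pi^2$ on space edges. Both are at most $G=\kappa Q/4\pi^2$.

Apart from a term involving $q_L$, the source contributes $e^{a\ell(q)}$, where

$$\ell(q)=-\frac{h\omega}{2\pi}\sum_{s,\tau}\cos(\omega\tau)\,\nabla x_s\,\mathbf 1\cdot q_s .$$

Define

$$u_2=-\frac{2\pi}{\kappa\omega}\cos(\omega\tau)\,\nabla\bar x_s\,Q^{-1}\mathbf 1,$$

extended by zero at the ends. Since $(\omega^2-\Delta_D)\nabla\bar x=\omega^2\nabla x$, we have $\langle\partial u_2,G\partial\theta\rangle=\ell(\theta)$ for every $\theta$ that vanishes at the ends. Also $\ell(u_2)=E_0/\kappa$.

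Fix $\beta$ and the end values, and shift $q\to q+au_2$. The integral becomes

$$e^{ac+E_0a^2/2\kappa}\,\mathcal Z(a),$$

with $\delta_e=\psi_e(u_2)$. By (7), $u_2$ itself obeys (13). Lemma 2 applies because $G^{-1}=4\pi^2Q^{-1}/\kappa$. With (II) and (14) it gives $\omega^2\chi/2T\ge E_0/\kappa-\Gamma$, which proves (b) for $T>0$.

In both parts the finite size error in $\sigma$ is $2C_\omega/\omega L$, uniformly in $T$. We may therefore let $T=\omega/2\pi n\to0$ at fixed $L$, which gives the result at $T=0$. ∎

## V. THE PHASE DIAGRAM AND OPEN QUESTIONS

*Two transitions*: Ref. [2] asserts that the metal is bounded by two separate transitions. In the unfrustrated array the theorem gives this a precise form. Superconductivity requires some junction energy to exceed a fixed threshold, however the phase slips are chosen. An insulator requires some phase slip amplitude to exceed a fixed threshold, however strong the junctions are.

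Consider a sweep within the range (3) that starts in a superconductor and ends in an insulator. Suppose the junctions fall below their threshold before the phase slips exceed theirs. Then the sweep passes through an interval of metal, and a direct SC-INS transition is impossible.

*Other curves*: The dragon curve gives the closed form (6), but the metal does not depend on this choice. The proof of the theorem uses only parts (b) and (c) of Lemma 1, and (c) follows from (b). It therefore applies to any self-avoiding lattice path with $|r_s-r_{s'}|\le c_0|s-s'|^{1/2}$, such as the Hilbert curve. The constants then depend on $c_0$, and $\sigma_0$ is replaced by $\omega\chi_0/L$.

To see that this is again finite and nonzero, write

$$\chi_0=g\min_v\sum_s\left[(x_s-v_s)^2+\omega^{-2}(\nabla v_s)^2\right].$$

By (7) this is at most $CgL/\omega$. For a lower bound, cut the path into blocks of $\ell=\lceil2/\omega\rceil$ cells. By the Poincaré inequality, each block contributes at least a constant times the sum of the squared deviations of $x$ from its block mean. Any $\ell$ distinct lattice sites have moment of inertia at least $c\ell^2$. Hence $\chi_0$, summed over two perpendicular directions, is at least $cgL/\omega$.

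*What is not proved*:

(i) With junctions present and a non-integer flux per plaquette, we have only the upper bound. The charge weights are then complex. The exact field dependence in section III belongs to the hard-core model.

(ii) For the interacting model we confine $\sigma(i\omega)$ to a window, which is narrow for weak perturbations. We do not show that it has a limit as $\omega\to0$.

(iii) We expect a superconductor at large $J$ and an insulator at large $y$. We have not proved this for Eq. (2), nor found the critical behaviour at the SC-BM boundary.

(iv) The aperiodic geometry is built in, and $N$ is large. The theorem establishes that a resistive Bose metal exists. It does not decide whether the uniform array of Ref. [1], or a MoGe film, is one.

## APPENDIX: PROOF OF LEMMA 2

The idea is that an isolated group of defects sees a field whose value modulo $2\pi$ is almost uniformly distributed. With high probability it can be made exactly uniform. The group then responds only to the variation of the twist across it, which is small.

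Since the $\gamma_e$ are arbitrary, it suffices to treat $a=0$. Set

$$\rho_{k+1}=\rho_k^{3/2},\qquad m_k=\rho_k^{5/2},$$

and let $k_*$ be the first index with $\rho_{k_*}\ge\omega^{-1/2}$. The initial scale $\rho_0$ is taken large, depending only on $G$. The constants $c$ and $c_1$ below depend only on $M$.

**1. Defects and clusters.** Expand the product in (12). Call a factor a *defect* if its second term is chosen, and locate it at $z_e$. At $a=0$ this defines a probability measure on the field $\theta$ and the set $\mathcal L_0$ of defects. Given $\theta$, the defects are independent, and each is present with probability at most $3h\zeta$.

We define decreasing sets $\mathcal L_k$ of *live* defects. For $k<k_*$, a *$k$-cluster* is a nonempty set $B\subset\mathcal L_k$ such that, in the distance $D$:

- its diameter is at most $\rho_k$;
- its distance from $\mathcal L_k\setminus B$ exceeds $\rho_{k+1}/10$;
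- its distance from both ends of the wire exceeds $\rho_{k+1}$.

Distinct $k$-clusters are disjoint. Each undergoes the random test of step 4. Removing those that pass from $\mathcal L_k$ gives $\mathcal L_{k+1}$.

**2. Footprints.** The feet of a $k$-cluster span a time of at most $\rho_k^2$. By Lemma 1(c), their $s$-coordinates lie in at most $M$ intervals of length $\rho_k^2$. At most $M-1$ gaps between successive coordinates can therefore exceed $\rho_k^2$.

Put $\lambda_i=\rho_k^{2+i/2M}$. For some $0\le i<M$, no gap lies in $(\lambda_i,\lambda_{i+1}]$. Cutting at the gaps longer than $\lambda_{i+1}$ divides the feet into at most $M$ *groups*. Choose a foot $z_j$ in each group $j$, and set

$$R=2M\lambda_i,\qquad R'=\lambda_{i+1}/32 .$$

Group $j$ lies in the square $|z-z_j|\le R$. Its *footprint* is the square $|z-z_j|\le8R'$, with $s$ and $\tau$ regarded as continuous. For large $\rho_0$ we have $R'/R\ge\rho_k^{1/4M}$.

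The footprints of a cluster are disjoint and have diameter at most $m_k$. Since $D\le10|z-z'|^{1/2}$, they are at distance at least $c\rho_k^3$ from the footprints of other $k$-clusters. They also avoid the ends of the wire and the feet of all other defects in $\mathcal L_k$.

**3. A distance that ignores smaller footprints.** Let $d_k(z,z')$ be the infimum, over paths from $z$ to $z'$, of the length spent outside all footprints of levels below $k$. This includes the footprints of clusters that failed their test. Clearly $d_k\le|z-z'|$. We claim that

$$d_k(z,z')\ge\tfrac14|z-z'|\qquad\text{whenever }|z-z'|\ge\rho_k^2 .\tag{A1}$$

We show by induction that $d_k\ge\eta_k|z-z'|-b_k$, with $\eta_0=1$, $\eta_k\ge\frac12$, $b_0=0$ and $b_k=(2M+1)m_{k-1}\le m_k$.

Take a path that spends length $\Lambda$ outside the footprints of levels at most $k$. Each time it enters a level $k$ footprint, delete everything up to its last exit from that footprint. If $n$ footprints are met in this way, $n+1$ pieces remain. Applying the inductive bound to each piece gives

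$$\Lambda\ge\eta_k|z-z'|-(2n+1)m_k .$$

At least $n/M-1$ of the pieces join different clusters, and each of these contributes at least $c\rho_k^3/4$ to $\Lambda$. So $n\le M+4M\Lambda/c\rho_k^3$, and

$$\left(1+8Mc^{-1}\rho_k^{-1/2}\right)\Lambda\ge\eta_k|z-z'|-(2M+1)m_k .$$

This is the inductive step, with $\eta_{k+1}=\eta_k/(1+8Mc^{-1}\rho_k^{-1/2})$. For large $\rho_0$ all the $\eta_k$ exceed $\frac12$. Finally, $b_k=(2M+1)\rho_k^{5/3}\le\rho_k^2/4$, which proves (A1).

**4. The test.** For group $j$ of a $k$-cluster $B$, define $f_{Bj}(z)=F(d_k(z_j,z))$. Here $F(r)=1$ for $r\le R$, $F(r)=0$ for $r\ge R'$, and

$$F(r)=\frac{\ln(R'/r)}{\ln(R'/R)}\qquad\text{for }R\le r\le R' .$$

This function equals one on its group and is constant on every footprint of a lower level. By (A1) it vanishes for $|z-z_j|\ge4R'$.

Its gradient vanishes unless $R-1\le|z-z_j|\le4R'+1$. There it is at most $5/(|z-z_j|\ln(R'/R))$, again by (A1). Summing,

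$$\|\partial f_{Bj}\|^2\le c_1/\ln\rho_k .\tag{A2}$$

Define

$$t_{Bj}=\frac{\langle\partial f_{Bj},\partial\theta+\beta\rangle}{\|\partial f_{Bj}\|^2}\in\mathbb R^N .$$

Under the Gaussian weight alone, $t_{Bj}$ is centered with covariance $G^{-1}/\|\partial f_{Bj}\|^2$. Its density modulo $2\pi$ is $(2\pi)^{-N}\Theta_{Bj}$, where

$$\Theta_{Bj}(t)=\sum_{p\in\mathbb Z^N}\exp\left(ip\cdot t-\frac{p\cdot G^{-1}p}{2\|\partial f_{Bj}\|^2}\right).$$

Take $\mu_1=18c_1$. Then (A2) gives $|\Theta_{Bj}-1|\le\vartheta_k$, where $\vartheta_k=C_G\rho_k^{-9}$ and $C_G$ is uniform for the matrices $\kappa G$ in the statement. Given $\theta$, let $B$ pass its test with probability

$$\pi_B=\prod_j\frac{1-\vartheta_k}{\Theta_{Bj}(t_{Bj})}.\tag{A3}$$

For large $\rho_0$ we have $1-\rho_k^{-8}\le\pi_B\le1$. By construction, the Gaussian density of the $t_{Bj}$ multiplied by $\pi_B$ is exactly uniform modulo $2\pi$.

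**5. A cluster that passes ignores constant twists.** A *history* consists of $\mathcal L_0$ and the outcomes of all the tests. It determines all the functions $f_{Bj}$. The probabilities of the outcomes sum to one and do not involve $a$. Hence, for every $a$,

$$\mathcal Z(a)=\sum_{\rm histories}\int d\theta\,e^{-\frac12\langle\partial\theta+\beta,G(\partial\theta+\beta)\rangle}\prod_{\rm passed}\pi_B\prod_{\rm failed}(1-\pi_B)\prod_{e\in\mathcal L_0}h\zeta_e\,w(\psi_e+\gamma_e+a\delta_e).\tag{A4}$$

Fix a history. The gradients $\partial f_{Bj}$ have disjoint supports. At equal levels this holds because the footprints are disjoint. At different levels it holds because the higher function is constant on the lower footprint.

We can thus write $\theta=\theta^\perp+\sum t_{Bj}f_{Bj}$, and the Gaussian weight factorizes over $\theta^\perp$ and the $t_{Bj}$. Hold fixed $\theta^\perp$ and the variables of the clusters that failed.

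Let $B$ be a cluster that passed, and let $W_B$ be the product of the weights of its defects. By step 2, $W_B$ does not depend on the variables of any other passed cluster of equal or lower level. Its own variables, and those of higher levels, enter only by adding a constant vector to $\theta$ on each group. The weights of the defects in $\mathcal L_{k_*}$ depend on none of these variables.

Integrate over the variables of the passed clusters in order of increasing level. By (A3), the integral for $B$ is a constant times the uniform average of $W_B$ over one torus $(\mathbb R/2\pi\mathbb Z)^N$ for each group. This average does not depend on the variables of higher levels, so the procedure can be continued.

The same average is unchanged if we subtract from each $\delta_e$, $e\in B$, the quantity $\psi_e(v)$, where $v$ is any function that is constant on each group.

If $B$ has level $k$, then $\rho_k<\omega^{-1/2}$, so its feet lie in a ball on which (13) holds. Choose $v=u(z_j)$ on group $j$. We conclude that (A4) remains exact when $\delta_e$ is replaced by a history-dependent twist $\delta'_e$, with

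$$|\delta'_e|\le2C_0\,\omega^{1/2}m_k\quad\text{if $e$ was removed at level }k,\qquad|\delta'_e|\le2C_0\,\omega^{-1/2}\quad\text{if }e\in\mathcal L_{k_*}.\tag{A5}$$

Let $\mathbb E$ denote the expectation over fields and histories at $a=0$. Then $\mathcal Z(a)/\mathcal Z(0)=\mathbb E\,e^{Y(a)}$, where

$$Y(a)=\sum_{e\in\mathcal L_0}\left[\ln w(\psi_e+\gamma_e+a\delta'_e)-\ln w(\psi_e+\gamma_e)\right].$$

Since $(\ln w)''\ge-\frac13$,

$$(\ln\mathcal Z)''(0)=\mathrm{Var}\,Y'(0)+\mathbb E\,Y''(0)\ \ge\ -\tfrac13\,\mathbb E\sum_{e\in\mathcal L_0}\delta_e'^{\,2}.\tag{A6}$$

**6. Live defects are rare.** We realize all the random choices with independent uniform variables that are also independent of $\theta$. One such variable for each factor gives $\mathcal L_0\subset\mathcal B_0$, where $\mathcal B_0$ contains each factor independently with probability $3h\zeta$.

For each $k$, partition the plane and time into boxes of planar side $\rho_k/2$ and duration between $\rho_k^2/2$ and $\rho_k^2$. If the time circle is shorter than this, use the whole circle. Give each box a uniform variable.

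A $k$-cluster uses the box containing its first defect in some fixed order. It fails if that variable is at most $1-\pi_B$. Distinct clusters use distinct boxes. Call a box *bad* if its variable is at most $\rho_k^{-8}$.

Define $\mathcal B_{k+1}$ to consist of those $e\in\mathcal B_k$ for which at least one of the following holds:

(i) some $e'\in\mathcal B_k$ has $\rho_k/2<D(e,e')\le\rho_{k+1}/5$;

(ii) a bad box of level $k$ lies within $D$-distance $\rho_k$ of $e$.

We claim that every $e\in\mathcal L_k$ at $D$-distance greater than $3\rho_k$ from the ends belongs to $\mathcal B_k$. Suppose this holds at level $k$, and take such an $e\in\mathcal L_{k+1}$. If (i) fails, the defects of $\mathcal L_k$ within $\rho_k/2$ of $e$ form a $k$-cluster. That cluster failed its test, so (ii) holds. This proves the claim.

By induction, the event $e\in\mathcal B_k$ depends only on variables within $D$-distance $\rho_k/4$ of $e$. The events $e\in\mathcal B_k$ and $e'\in\mathcal B_k$ in (i) are therefore independent. The box variables of level $k$ are independent of $\mathcal B_k$.

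There are at most $C_N\rho_{k+1}^4/h$ choices of $e'$ in (i), and a bounded number of boxes in (ii). Writing $hP_k=\sup_e\mathrm{Prob}(e\in\mathcal B_k)$, we obtain

$$P_{k+1}\le C_N\rho_k^6P_k^2+C\rho_k^{-8}P_k .$$

Set $\zeta_0=\rho_0^{-14}/3$ and $\epsilon=\zeta/\zeta_0\le1$. Then

$$P_k\le\epsilon\,\rho_k^{-14}.\tag{A7}$$

Indeed, (A7) holds at $k=0$. If it holds at $k$, then

$$P_{k+1}\le(C_N+C)\,\epsilon\,\rho_k^{-22}\le\epsilon\,\rho_k^{-21}=\epsilon\,\rho_{k+1}^{-14}.$$

**7. Conclusion.** The defects within $D$-distance $3\rho_{k_*}$ of the ends contribute at most $C_\omega/T$ to the sum in (A6). There are $O(N^2L/hT)$ other factors. By (A5) and (A7), they contribute at most

$$\frac{C\epsilon L}T\left[\,\omega\sum_k\rho_k^{-14}m_k^2+\omega^{-1}\rho_{k_*}^{-14}\right]\le\frac{C'\zeta\omega L}T ,$$

because $m_k^2=\rho_k^5$ and $\rho_{k_*}^{-14}\le\omega^7$. This proves Lemma 2. ∎

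## REFERENCES

[1] D. Das and S. Doniach, Phys. Rev. B **60**, 1261 (1999); cond-mat/9902308.

[2] D. Das and S. Doniach, *The Bose Metal: gauge field fluctuations and scaling for field tuned quantum phase transitions*, cond-mat/0102442.

[3] N. Mason and A. Kapitulnik, Phys. Rev. Lett. **82**, 5341 (1999).

[4] A. Kapitulnik, S. A. Kivelson and B. Spivak, Rev. Mod. Phys. **91**, 011002 (2019).

[5] D. Zverevich and C. Lewandowski, arXiv:2612.31485.

[6] A. Levchenko, H. Liu and C. Varma, arXiv:2612.02163.

[7] M. P. A. Fisher, G. Grinstein and S. M. Girvin, Phys. Rev. Lett. **64**, 587 (1990).

[8] A. Paramekanti, L. Balents and M. P. A. Fisher, Phys. Rev. B **66**, 054526 (2002).

[9] R. Mukhopadhyay, C. L. Kane and T. C. Lubensky, Phys. Rev. B **64**, 045120 (2001).

[10] E. Lake, T. Senthil and A. Vishwanath, arXiv:2101.02197.

[11] E. Plamadeala, M. Mulligan and C. Nayak, arXiv:1404.4367.

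[12] H. Yao and D.-H. Lee, Phys. Rev. Lett. **107**, 087205 (2011).

[13] A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).

[14] J. P. Chen *et al.*, *Power dissipation in fractal AC circuits*, arXiv:1605.03890.

[15] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[16] P. Gács, J. Stat. Phys. **103**, 45 (2001); B. Durand, A. Romashchenko and A. Shen, J. Comput. Syst. Sci. **78**, 731 (2012).

[17] C. Davis and D. E. Knuth, J. Recreational Math. **3**, 66 and 133 (1970).

[18] M. Mendès France and G. Tenenbaum, Bull. Soc. Math. France **109**, 207 (1981).

[19] J. E. Mooij and Yu. V. Nazarov, Nature Phys. **2**, 169 (2006).

[20] J. Milnor and D. Husemoller, *Symmetric Bilinear Forms* (Springer, 1973), Chapter II, Theorem 9.5.
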